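\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S^1}
\newcommand{\W}{\mathrm W^{1,p}(\S)}
\newcommand{\iS}[1]{\int_{\S}{#1}\,d\sigma}
\newcommand{\Lp}{\mathcal L_p}
\newcommand{\ls}{\lambda_1^\star}
\newcommand{\se}{\mathsf e}
\newcommand{\si}{\mathsf i}
\newcommand{\sD}{\mathsf D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Sharp interpolation inequalities and rigidity]{Sharp interpolation inequalities in $\mathrm W^{1,p}(\mathbb S^1)$\\ and optimal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
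We identify the optimal constant in the interpolation inequalities in $\W$ of Dolbeault, Garc\'ia-Huidobro and Man\'asevich. For all $p\ge2$ and $q\ge1$, it is equal to the constant $\ls$ given by linearization around constant functions. If $1<p<2$, this remains true if and only if $q$ is at least an explicit algebraic function of $p$. In particular, the $\mathrm L^p$ logarithmic Sobolev inequality holds with the constant $\ls$ if and only if $p\ge14/9$. These results follow from a necessary and sufficient condition for a family of inequalities with three independent exponents. The proof rests on an optimal \emph{rigidity result} for a nonlocal $p$-Laplacian equation.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

This paper answers two questions raised in~\cite{DGM20}: what is the optimal constant in the interpolation inequalities established there for $p>2$, and what happens if $1<p<2$? For $p=2$, the sharp inequalities are classical~\cite{BE,Beckner,BV,Weissler} and can be proved by the \emph{carr\'e du champ} method. For $p>2$, that method has only produced a lower bound on the constant. Here we work directly with the first integral of the Euler--Lagrange equation.

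We equip $\S=\R/2\pi\mathbb Z$ with the probability measure $d\sigma=dx/(2\pi)$, write $\|u\|_q$ for the norm in $\mathrm L^q(\S,d\sigma)$, and set $\Lp u:=(|u'|^{p-2}u')'$. For $p\in(1,\infty)$, let
\[
\ls:=\inf\left\{\frac{\|v'\|_p^2}{\|v\|_2^2}\,:\,v\in\W\setminus\{0\}\,,\ \iS v=0\right\}.
\]
Its value, computed in~\cite[Appendix~B]{DGM20} and recovered in Lemma~\ref{Lem:Id} below, is
\begin{equation}\label{lambdastar}
\ls=\frac{3p-2}{\pi^2\,p}\left(\frac{2p-2}{3p-2}\right)^{2/p}B^2\,,\qquad B:=\int_{-1}^1(1-t^2)^{-1/p}\,dt\,.
\end{equation}
For $q$, $r\ge1$, the \emph{entropy} is defined by
\[
\se_{q,r}[u]:=\frac{\|u\|_q^2-\|u\|_r^2}{q-r}\quad\text{if }q\ne r\,,\qquad
\se_{r,r}[u]:=\frac2r\,\|u\|_r^{2-r}\iS{|u|^r\log\frac{|u|}{\|u\|_r}}\,,
\]
with $\se_{r,r}[0]=0$. The second expression is the limit of the first one as $q\to r$. We denote by $\Lambda_{p,q}$ the largest constant such that
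\begin{equation}\label{Interp}
\|u'\|_p^2\ge\Lambda_{p,q}\,\se_{q,p}[u]\quad\forall\,u\in\W\,.
\end{equation}
According to~\cite[Theorem~1.1]{DGM20}, we have $\lambda_1\le\Lambda_{p,q}\le\ls$ if $p>2$ and $q>p-1$. Here $\lambda_1<\ls$ is defined like $\ls$, with $\|v\|_p$ in place of $\|v\|_2$. Our first result closes this gap and covers all $p>1$ and $q\ge1$.

\begin{theorem}\label{Thm:Main1}
Let $p\in(1,\infty)$ and $q\in[1,\infty)$.
\begin{enumerate}
\item[(i)] If $p\ge2$, then $\Lambda_{p,q}=\ls$.
\item[(ii)] If $1<p<2$, let $q_\star(p)\in(1,2)$ be the positive root of
\begin{equation}\label{qstar}
(3p-2)\,q^2+(3p^2-7p+6)\,q+p\,(3p^2-5p-6)=0\,.
\end{equation}
Then $\Lambda_{p,q}=\ls$ if $q\ge q_\star(p)$, while $\frac q{q_\star(p)}\,\ls\le\Lambda_{p,q}<\ls$ if $q<q_\star(p)$.
\end{enumerate}
In particular, $\Lambda_{p,p}=\ls$ if and only if $p\ge14/9$.
\end{theorem}

In~\eqref{Interp}, the exponent $p$ appears both in the norm of $u'$ and in the entropy. The structure of the problem is clearer when these two roles are separated. Let
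\[
\sD(p,q,r):=(3p-2)\,\big(q^2+q\,r+r^2-q-r-4\big)-2\,(q-2)\,(r-2)\,.
\]

\begin{theorem}\label{Thm:Main2}
Let $p\in(1,\infty)$ and $q$, $r\in[1,\infty)$. The inequality
\begin{equation}\label{Interp3}
\|u'\|_p^2\ge\ls\,\se_{q,r}[u]\quad\forall\,u\in\W
\end{equation}
holds if and only if $\sD(p,q,r)\ge0$. This condition is satisfied whenever $\max\{q,r\}\ge2$. When~\eqref{Interp3} holds, the constant is sharp and, unless $\{q,r\}=\{1,2\}$, only constant functions achieve equality.
\end{theorem}

Up to a positive factor, $\sD$ is the fourth order term in an expansion of the deficit around the constants. So Theorem~\ref{Thm:Main2} says that this local obstruction is the only one. The exceptional case $\{q,r\}=\{1,2\}$ is the Poincar\'e inequality that defines $\ls$, applied to $|u|$.

The problem of finding $\Lambda_{p,q}$ for $p>2$ is listed as open in~\cite[Appendix~A]{DGM26}. After a rescaling, the Euler--Lagrange equation for $q>p$ becomes $-\Lp f+f^{p-1}=f^{q-1}$, whose period function is now well understood. It is increasing if $p=2$ (see~\cite{BDL} and the references therein) and if $p>2$ \cite{DGM26}. It has a single critical point if $1<p<2$ \cite{GMN,LLT}. For $p\ne2$, these results do not determine $\Lambda_{p,q}$, because the parameter of the variational problem depends on the norms of the solution as well as on its period. We borrow from this literature the representation of the period through the width of the potential well (see for instance~\cite{GMN}) and the convexity conditions of Chicone~\cite{Chicone} and Schaaf~\cite{Schaaf}. The additional ingredients are estimates of the nonlocal terms and, when $q$, $r<2$, a positivity property of all Taylor coefficients of the width.

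The two theorems are proved in Section~\ref{Sec:Proof}, where the key step is Proposition~\ref{Prop:Rigidity}. Section~\ref{Sec:Further} contains an improved inequality and two corollaries. The questions that we leave open are listed in Section~\ref{Sec:Open}. A contour integration is postponed to the Appendix.

\section{Proof of the main results}\label{Sec:Proof}

By symmetry, we assume from now on that $q\ge r\ge1$. We write $\se=\se_{q,r}$, $\si[u]=\|u'\|_p^2$ and $\sD=\sD(p,q,r)$.

\subsection{A variational problem}\label{Sec:Var}

For $u>0$, let
\[
g(u):=\frac{u^{q-1}-u^{r-1}}{q-r}\,,\qquad G(u):=\int_1^ug(t)\,dt\,,
\]
with $g(u)=u^{r-1}\log u$ if $q=r$. Then $g(u)$ has the sign of $u-1$, $g'(1)=1$, $G(0)=1/(q\,r)$, and
\begin{equation}\label{ur}
u^r=1+r\,u\,g(u)-q\,r\,G(u)\,.
\end{equation}
We understand $u\,g(u)$ as $0$ at $u=0$. Given $\ell>0$, we consider the equation
\begin{equation}\label{EL}
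-\,\|u'\|_p^{2-p}\,\Lp u=\ell\,\|u\|_r^{2-r}\,g(u)\,.
\end{equation}
Minimizers may vanish on an interval, and we have to allow for this. By a \emph{nontrivial solution} we mean a nonconstant, nonnegative function $u\in C^1(\S)$ such that, on the set $\{u>0\}$, the function $|u'|^{p-2}u'$ is of class $C^1$ and~\eqref{EL} holds.

\begin{lemma}\label{Lem:Min}
Let $\ell>0$. If $q>r$, then $\si-\ell\,\se$ has a nonnegative minimizer under the constraint $\|u\|_q=1$. If $q>1$ and $q\ge r$, any nonconstant, nonnegative minimizer is a multiple of a nontrivial solution of~\eqref{EL}.
\end{lemma}

\begin{proof}
Let $q>r$ and $\lambda=\ell/(q-r)$. The problem amounts to finding
\[
\mu:=\inf_{u\in\W\setminus\{0\}}\frac{\|u'\|_p^2+\lambda\,\|u\|_r^2}{\|u\|_q^2}\,.
\]
The embedding $\W\subset C(\S)$ is compact, so $\mu$ is positive and achieved. We can replace a minimizer by its absolute value. Let $u\ge0$ be a nonconstant minimizer. The one-sided derivatives of $\|\cdot\|_q$ and $\|\cdot\|_r$ at $u$ in a direction $\varphi$ are bounded by $C\,\|\varphi\|_1$, even if $r=1$. Therefore $|\iS{|u'|^{p-2}u'\,\varphi'}|\le C\,\|\varphi\|_1$. It follows that $|u'|^{p-2}u'$ is Lipschitz continuous and $u\in C^1(\S)$. On $\{u>0\}$ we have
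\begin{equation}\label{EL0}
-\,\|u'\|_p^{2-p}\,\Lp u+\lambda\,\|u\|_r^{2-r}\,u^{r-1}=\mu\,\|u\|_q^{2-q}\,u^{q-1}\,.
\end{equation}
This equation is $1$-homogeneous. Multiplying $u$ by a constant, we can achieve $\lambda\,\|u\|_r^{2-r}=\mu\,\|u\|_q^{2-q}$, which gives~\eqref{EL}.

If $q=r>1$, the functional is differentiable. Its Euler--Lagrange equation is
\[
-\,\|u'\|_p^{2-p}\,\Lp u=\ell\,\|u\|_r^{2-r}\,u^{r-1}\log(u/u_0)
\]
for some constant $u_0>0$, and $u/u_0$ solves~\eqref{EL}.
\end{proof}

\begin{proposition}\label{Prop:Rigidity}
Assume that $\sD\ge0$ and $(q,r)\ne(2,1)$. If~\eqref{EL} has a nontrivial solution, then $\ell>\ls$.
\end{proposition}

In particular, if $p\ge2$ and $q>r=p$, positive solutions of~\eqref{EL0} are constant for all $\lambda\in(0,\ls/(q-p)]$. In~\cite{DGM20}, this was proved for $\lambda\le\lambda_1/(q-p)$, and it was shown to fail for $\lambda>\ls/(q-p)$. We prove Proposition~\ref{Prop:Rigidity} in Section~\ref{Sec:Rigidity}, after two preparatory steps.

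\subsection{The width of the potential well}\label{Sec:Width}

Let $z_0:=\sqrt{2/(q\,r)}$. Let $U:(-z_0,\infty)\to(0,\infty)$ be the increasing, real analytic function such that
\[
G\big(U(z)\big)=\tfrac12\,z^2\,,\qquad U(0)=1\,,
\]
and set $U(-z_0):=0$. Notice that $g(U)\,U'=z$. The half-width of the well is the odd function
\[
s(z):=\tfrac12\,\big(U(z)-U(-z)\big)\,,\qquad|z|<z_0\,.
\]
Inverting the Taylor series of $G$ gives $s'(z)=1+a\,z^2+O(z^4)$, where
\[
24\,a=5\,g''(1)^2-3\,g'''(1)=2\,q^2+7\,q\,r+2\,r^2-12\,(q+r)+12\,.
\]
We shall use the parameters
\[
N:=3-\frac2p\in(1,3)\,,\qquad\omega:=\frac N{N+2}=\frac{3p-2}{5p-2}\in\Big(\frac13,\frac35\Big)\,.
\]
They are related to $\sD$ by the identity
\begin{equation}\label{Da}
8\,\omega\,a-(q-2)\,(r-2)=\frac{2\,\sD}{3\,(5p-2)}\,.
\end{equation}

\begin{lemma}\label{Lem:Convex}
If $q\ge2$ and $(q,r)\ne(2,1)$, then $s'$ is strictly increasing on $[0,z_0)$.
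\end{lemma}

\begin{proof}
Since $2\,s''(z)=U''(z)-U''(-z)$, it is enough to prove that $U'''(z)>0$ for $z\ne0$. This is Chicone's condition~\cite{Chicone}, which was checked for a large part of our parameters in~\cite{BDL,DGM26,GMN}. We give a short proof based on Schaaf's criterion~\cite{Schaaf}.

Assume first that $r\le2$. Then $g''>0$, because
\[
(q-r)\,g''(u)=(q-1)(q-2)\,u^{q-3}+(r-1)(2-r)\,u^{r-3}
\]
if $q>r$, and $g''(u)=1/u$ if $q=r=2$. Let
\[
K:=2\,G\,g'-g^2\,,\qquad H:=3\,g'K-2\,G\,g\,g''\,.
\]
As $K'=2\,G\,g''$, the function $K$ has the sign of $u-1$. Differentiating $U'^2=2\,G(U)/g(U)^2$, we get for $z\neq0$
\[
U''=-\frac K{g^3}(U)<0\,,\qquad U'''=U'\,\frac H{g^4}(U)\,.
\]
At a point where $g'\le0$, we have $u<1$, $g<0$ and $K<0$, so that $H>0$. The set $\{g'>0\}$ is an interval containing $1$. On this interval we use the identities
\begin{gather*}
\Big(\frac H{g''}\Big)'=K\,\frac{5\,g''^2-3\,g'g'''}{g''^2}\,,\\
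u^2\,\big(5\,g''^2-3\,g'g'''\big)=2\,u^2g''^2+3\,u\,g'g''+3\,(q-1)(r-1)\,u^{q+r-4}>0\,.
\end{gather*}
They show that $H/g''$ has a strict minimum at $u=1$, where it vanishes. Hence $H(u)>0$ for all $u\ne1$.

If $r>2$, then $U(z)=\phi\big(V(r\,z/2)\big)$, where $\phi(v)=v^{2/r}$ and $V$ is the function $U$ associated with the exponents $(2q/r,2)$. By the first case, $V'>0$, $V''\le0$ and $V'''\ge0$. Also $\phi'>0>\phi''$ and $\phi'''>0$. Thus
\[
(\phi\circ V)'''=\phi'''\,V'^3+3\,\phi''\,V'V''+\phi'\,V'''>0\,.\qedhere
\]
\end{proof}

For $q<2$, we use the following property instead. It is proved in Appendix~\ref{Sec:App}.

\begin{lemma}\label{Lem:Series}
If $q<2$ and $a>0$, then $s'(z)=1+a\,z^2+\sum_{j\ge2}a_j\,z^{2j}$ on $(-z_0,z_0)$, with $a_j\ge0$ for all $j\ge2$.
\end{lemma}

The next estimate will control the nonlocal term when $r\ge2$.

\begin{lemma}\label{Lem:TwoPoint}
If $0<z<z_0$, then
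\[
\tfrac12\,\big(U(z)^{r-2}\,U'(z)+U(-z)^{r-2}\,U'(-z)\big)\ge\frac z{s(z)}\,.
\]
\end{lemma}

\begin{proof}
Let $u_\pm=U(\pm z)$ and $h(u)=u^{2-r}g(u)$. The left-hand side is
\[
\frac z2\left(\frac1{h(u_+)}+\frac1{|h(u_-)|}\right)\ge\frac{2\,z}{h(u_+)-h(u_-)}\,.
\]
Since $g(u)$ has the sign of $u-1$ and $r\ge1$, we have
\[
h'(u)=1+(1+q-r)\,u^{1-r}g(u)\le1+(1+q-r)\,g(u)\,.
\]
We integrate over $(u_-,u_+)$ and use $G(u_+)=G(u_-)$ to get $h(u_+)-h(u_-)\le2\,s(z)$.
\end{proof}

\subsection{Integral identities}\label{Sec:Id}

Let $u$ be a nontrivial solution and set $k:=\ell\,\|u\|_r^{2-r}\|u'\|_p^{p-2}$, so that $-\Lp u=k\,g(u)$ on $\{u>0\}$. We claim that, for some $Z\in(0,z_0]$,
\begin{equation}\label{Energy}
(N-1)\,|u'|^p+2\,k\,G(u)=k\,Z^2\quad\text{on }\S\,.
\end{equation}
Indeed, $N-1=2\,(p-1)/p$, so the left-hand side is constant on each component of $\{u>0\}$. If $u$ has zeros, then $u'$ vanishes at each of them, and~\eqref{Energy} holds with $Z=z_0$. If $u>0$, then $\iS{g(u)}=0$. Hence $0<\min u<1$ and $0<Z<z_0$.

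On $\{u>0\}$, the derivative $u'$ vanishes only where $u=U(\pm Z)$. At such a point $g(u)\neq0$, so $u'$ changes sign. Up to finitely many points, $\{u>0\}$ is therefore the union of $2n$ arcs of equal length, for some integer $n\ge1$. On each of them, $u$ varies monotonically between $U(-Z)$ and $U(Z)$.

Conversely, let $Z\in(0,z_0)$. The equation $-\Lp u=k\,g(u)$ has a positive periodic solution on $\R$ that satisfies~\eqref{Energy}, and its minimal period is proportional to $k^{-1/p}$. Adjusting $k$, we obtain a nontrivial solution with $n=1$, for some value of $\ell$.

Let us introduce the average
\[
\av f:=\frac1B\int_{-1}^1f(Z\,t)\,(1-t^2)^{-1/p}\,dt
\]
and the quantities
\[
y:=\av{z^2}=\frac{Z^2}N\,,\qquad
\tau:=\frac\pi{n\,B}\Big(\frac k{N-1}\Big)^{1/p}Z^{\frac2p-1}\,,\qquad
\iota:=\frac{\av{(Z^2-z^2)\,s'}}{\av{Z^2-z^2}}\,.
\]
Integrations by parts show that
\begin{equation}\label{Moments}
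\iota=\frac{\av{z\,s}}{\av{z^2}}\qquad\text{and}\qquad
\frac{\av{(Z^2-z^2)\,z^{2j}}}{\av{Z^2-z^2}}=\frac N{N+2j}\,\av{z^{2j}}\quad\text{for }j\ge0\,.
\end{equation}
The change of variables $u=U(z)$ on each arc gives, for any nonnegative function $f$,
\begin{equation}\label{Change}
\tau\int_{\{u>0\}}f(u)\,d\sigma=\av{f(U)\,U'}\,.
\end{equation}
In particular, $\tau\ge\av{U'}=\av{s'}$, with equality if $u>0$.

\begin{lemma}\label{Lem:Id}
Formula~\eqref{lambdastar} holds, and any nontrivial solution satisfies
\begin{gather}
\si[u]=n^2\,\ls\,\tau^{N-1}\iota^{3-N}\,y\,,\qquad\ell=n^2\,\ls\,\|u\|_r^{r-2}\,\tau^N\iota^{2-N}\,,\label{Id1}\\
\iS{u\,g(u)}=\frac\iota\tau\,y\,,\qquad2\iS{G(u)}=\Big(N-(N-1)\,\frac\iota\tau\Big)\,y\,.\label{Id2}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{Energy} and~\eqref{Change}, we have
\[
\tau\,\|u'\|_p^p=\frac k{N-1}\av{(Z^2-z^2)\,s'}=k\,y\,\iota\,.
\]
Multiplying the equation by $u$ and integrating, we get the first identity in~\eqref{Id2}. Integrating~\eqref{Energy}, we get the second one.

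Next we eliminate $k$ from $\|u'\|_p^2=(k\,y\,\iota/\tau)^{2/p}$, using the definition of $\tau$ and $Z^2=Ny$. This gives
\[
\si[u]=n^2\,C_p\,\tau^{N-1}\iota^{3-N}y\,,\qquad C_p:=\frac{B^2}{\pi^2}\,N\,\Big(\frac{N-1}N\Big)^{2/p}\,,
\]
and $C_p$ is the right-hand side of~\eqref{lambdastar}. Moreover, $\ell\,\|u\|_r^{2-r}=k\,\|u'\|_p^{2-p}=\si[u]\,\tau/(y\,\iota)$. So~\eqref{Id1} holds with $C_p$ in place of $\ls$.

It remains to identify $C_p$. We take $(q,r)=(2,1)$, so that $g(u)=u-1$ and $s(z)=z$. A positive nontrivial solution $u=1+v$ then has $\iS v=0$, $\tau=\iota=1$, and
\[
\frac{\|v'\|_p^2}{\|v\|_2^2}=\ell=n^2\,C_p\,.
\]
A solution with $n=1$ shows that $\ls\le C_p$. On the other hand, if $v$ is a minimizer for $\ls$ with $\|v\|_\infty<1$, then $1+v$ solves~\eqref{EL} with $\ell=\ls$. Hence $\ls\ge C_p$.
\end{proof}

Combining~\eqref{ur} and~\eqref{Id2}, we obtain
\begin{equation}\label{Lr}
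\|u\|_r^r\le1+\tfrac12\,r\,(2-q)\,y\qquad\text{whenever }\iota\le\tau\,.
\end{equation}

\subsection{The rigidity result}\label{Sec:Rigidity}

\begin{proof}[Proof of Proposition~\ref{Prop:Rigidity}]
By~\eqref{Id1}, it is enough to prove that
\begin{equation}\label{Goal}
\|u\|_r^{r-2}\,\tau^N\,\iota^{2-N}>1\,.
\end{equation}
If $q\ge2$, then $s'$ is a strictly increasing function of $|z|$ by Lemma~\ref{Lem:Convex}, while $Z^2-z^2$ is a decreasing one. Chebyshev's integral inequality gives
\begin{equation}\label{Order}
\tau\ge\av{s'}>\iota>1\,.
\end{equation}

\smallskip\noindent\emph{Case 1: $2\le r\le q$.} By H\"older's inequality, \eqref{Change} and Lemma~\ref{Lem:TwoPoint},
\[
\tau\,\|u\|_r^{r-2}\ge\tau\int_{\{u>0\}}u^{r-2}\,d\sigma=\av{U^{r-2}\,U'}\ge\av{z/s}\,.
\]
Since $s(z)/z$ increases with $|z|$, \eqref{Moments} and Chebyshev's inequality give $\iota\ge\av{s/z}$. Hence
\[
\|u\|_r^{r-2}\,\tau^N\iota^{2-N}\ge\Big(\frac\tau\iota\Big)^{N-1}\av{z/s}\av{s/z}>1
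\]
by~\eqref{Order} and the Cauchy--Schwarz inequality.

\smallskip\noindent\emph{Case 2: $r<2\le q$.} By~\eqref{Order} and~\eqref{Lr}, we have $\|u\|_r\le1$. So the left-hand side of~\eqref{Goal} is at least $\tau^N\iota^{2-N}\ge\iota^2>1$.

\smallskip\noindent\emph{Case 3: $r\le q<2$.} By~\eqref{Da}, the condition $\sD\ge0$ means that
\[
a\ge a_*:=\frac{(2-q)\,(2-r)}{8\,\omega}>0\,.
\]
Let $X:=a_*\,y$. Lemma~\ref{Lem:Series} and~\eqref{Moments} imply that
\[
\tau\ge1+X\,,\qquad1+\omega\,X\le\iota\le1+\omega\,(\tau-1)\le\tau\,.
\]
Consider $\Phi(x):=(1+x)^N(1+\omega\,x)^{2-N}$. Since $N+(2-N)\,\omega=4\,\omega$, we have
\[
\frac{\Phi'(x)}{\Phi(x)}=\frac{4\,\omega\,(1+x/2)}{(1+x)\,(1+\omega\,x)}>0\quad\text{for }x\ge0\,.
\]
We claim that $\tau^N\iota^{2-N}\ge\Phi(X)$. If $N\le2$, this follows from the lower bounds on $\tau$ and $\iota$. If $N>2$, the upper bound on $\iota$ gives $\tau^N\iota^{2-N}\ge\Phi(\tau-1)\ge\Phi(X)$.

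Now let $\gamma:=4\,\omega\,r/(2-r)\ge4\,\omega$. For $x>0$,
\[
(1+x/2)\,(1+\gamma\,x)-(1+x)\,(1+\omega\,x)\ge\big(3\,\omega-\tfrac12\big)\,x+\omega\,x^2>0\,.
\]
Thus $\Phi'(x)/\Phi(x)>4\,\omega/(1+\gamma\,x)$. After an integration, we get
\[
\Phi(X)>(1+\gamma\,X)^{4\omega/\gamma}=\big(1+\tfrac12\,r\,(2-q)\,y\big)^{\frac{2-r}r}\ge\|u\|_r^{2-r}\,,
\]
where the last step is~\eqref{Lr}. This proves~\eqref{Goal}.
\end{proof}

\subsection{Solutions of small amplitude}\label{Sec:Small}

The following expansions hold whatever the sign of $\sD$.

\begin{lemma}\label{Lem:Small}
As $Z\to0_+$, nontrivial solutions satisfy $\se[u]=y+o(y)$ and
\[
\frac\ell{n^2\,\ls}=1+\frac{\sD\,y}{3\,(5p-2)}+o(y)\,,\qquad
\frac{\si[u]}{n^2\,\ls\,\se[u]}=1+\frac{\sD\,y}{6\,(5p-2)}+o(y)\,.
\]
\end{lemma}

\begin{proof}
Here $u>0$, so that $\tau=1+a\,y+O(y^2)$ and $\iota=1+\omega\,a\,y+O(y^2)$. By~\eqref{ur} and~\eqref{Id2}, we have $\|u\|_r^{r-2}=1-\frac12\,(q-2)(r-2)\,y+O(y^2)$. The expansion of $\ell$ now follows from~\eqref{Id1} and~\eqref{Da}.

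To expand the entropy, let $A(t):=\frac1t\iS{(u^t-1)}$. From~\eqref{Id2}, we get $\iS{(u-1)^2}=y+o(y)$. Since $\iS{g(u)}=0$ and $g''(1)=q+r-3$, we also get $\iS{(u-1)}=-\frac12\,(q+r-3)\,y+o(y)$. Therefore
\begin{align*}
A(t)&=\tfrac12\,(t+2-q-r)\,y+o(y)\,,\\
\|u\|_t^2=\big(1+t\,A(t)\big)^{2/t}&=1+2\,A(t)+\tfrac14\,(2-t)\,(t+2-q-r)^2\,y^2+o(y^2)\,.
\end{align*}
Both expansions hold in $C^1$ with respect to $t$, on compact subsets of $(0,\infty)$. We take the difference quotient between $t=q$ and $t=r$, or the derivative at $t=r$ if $q=r$. This yields
\begin{align*}
\se[u]&=2\iS{G(u)}+\tfrac14\,(q-2)(r-2)\,y^2+o(y^2)\\
&=y\,\Big(1+(N-1)(1-\omega)\,a\,y+\tfrac14\,(q-2)(r-2)\,y+o(y)\Big)\,.
\end{align*}
On the other hand, by~\eqref{Id1},
\[
\si[u]=n^2\,\ls\,y\,\Big(1+\big(N-1+(3-N)\,\omega\big)\,a\,y+o(y)\Big)\,.
\]
The quotient $\si[u]/(n^2\ls\,\se[u])$ is thus $1+\big(2\,\omega\,a-\frac14\,(q-2)(r-2)\big)\,y+o(y)$, and we conclude with~\eqref{Da}.
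\end{proof}

\subsection{The interpolation inequalities}\label{Sec:Ineq}

\begin{proof}[Proof of Theorem~\ref{Thm:Main2}]
Lemma~\ref{Lem:Small}, applied to solutions with $n=1$, shows that~\eqref{Interp3} fails if $\sD<0$. It also shows that $\ls$ can never be replaced by a larger constant.

For $q\ge r$, we have $\partial_q\sD=(3p-2)(2q+r-1)-2\,(r-2)>0$. Moreover,
\[
\sD(p,2,r)=(3p-2)(r-1)(r+2)\ge0\,,\qquad\sD(p,r,r)\ge r^2+6\,r-12>0\quad\text{if }r\ge2\,.
\]
Hence $\sD\ge0$ whenever $q\ge2$.

Assume now that $\sD\ge0$, which implies $q>1$. If $(q,r)=(2,1)$, then $\se[u]$ is the variance of $|u|$, and~\eqref{Interp3} holds by definition of $\ls$. Let $(q,r)\neq(2,1)$. If $q>r$, Lemma~\ref{Lem:Min} and Proposition~\ref{Prop:Rigidity} show that the minimum of $\si-\ls\,\se$ on $\{\|u\|_q=1\}$ is achieved by a constant. It is therefore equal to $0$, which proves~\eqref{Interp3}. If $q=r$, we pass to the limit from larger values of $q$, for which $\sD>0$.

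Finally, let $u\not\equiv0$ achieve equality. Then $|u|/\|u\|_q$ is a nonnegative minimizer. It is constant by Lemma~\ref{Lem:Min} and Proposition~\ref{Prop:Rigidity}, and so is $u$, by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main1}]
In this proof, we do not assume that $q\ge p$. Part (i) is contained in Theorem~\ref{Thm:Main2}. The left-hand side of~\eqref{qstar} is $\sD(p,q,p)$. If $1<p<2$, it is negative at $q=0$, equal to $(p-2)(3p^2+4p-2)<0$ at $q=1$, and positive at $q=2$. So $q_\star=q_\star(p)$ is well defined, and $\sD(p,q,p)\ge0$ if and only if $q\ge q_\star$. We also have $\sD(p,p,p)=p^2\,(9p-14)$.

Only the lower bound for $q<q_\star$ remains to be proved. We use a monotonicity argument from~\cite{LO}. By H\"older's inequality, $t\mapsto\|u\|_{1/t}^2$ is log-convex, hence convex. Its slope between $1/p$ and $1/q$ is $-\,p\,q\,\se_{q,p}[u]$, so that $q\mapsto q\,\se_{q,p}[u]$ is nondecreasing. It follows that
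\[
q\,\se_{q,p}[u]\le q_\star\,\se_{q_\star,p}[u]\le\frac{q_\star}{\ls}\,\|u'\|_p^2\,.\qedhere
\]
\end{proof}

\section{Further results and consequences}\label{Sec:Further}

\subsection{An improved inequality}

An improvement of~\eqref{Interp} with the constant $\lambda_1$ in the leading term is given in~\cite[Section~3.2]{DGM20}. The next result has the sharp constant in the leading term and a remainder of the optimal order. For $p=r=2$, a quartic remainder was obtained by Frank~\cite{Frank}.

\begin{theorem}\label{Thm:Improved}
Assume that $p>1$, $q>r\ge1$ and $\sD(p,q,r)>0$. There is a constant $c=c(p,q,r)>0$ such that
\[
\|u'\|_p^2\ge\ls\,\se_{q,r}[u]+c\,\frac{\se_{q,r}[u]^2}{\|u\|_q^2}\quad\forall\,u\in\W\setminus\{0\}\,.
\]
\end{theorem}

By Lemma~\ref{Lem:Small}, the order of the remainder cannot be lowered, and there is no such $c$ if $\sD=0$.

\begin{proof}
For $t>0$, let $u_t\ge0$ be a minimizer of $\si-(\ls+t)\,\se$ on $\{\|u\|_q=1\}$. Then $\si[u_t]\le(\ls+t)\,\se[u_t]$ and $\se[u_t]\le1/(q-r)$. As $t\to0_+$, the family $(u_t)$ is therefore bounded in $\W$, and each of its uniform limit points achieves equality in~\eqref{Interp3}. By Theorem~\ref{Thm:Main2}, $u_t\to1$ uniformly.

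If $u_t$ is not constant, it is a multiple of a nontrivial solution with $\ell=\ls+t$, and $Z\to0$ as $t\to0_+$. Since $\sD>0$ and $n\ge1$, Lemma~\ref{Lem:Small} gives $\se[u_t]\le C\,t$ for small $t$. As $\se[u_t]$ is bounded, this holds for all $t>0$ with a larger $C$.

For any $u$ with $\|u\|_q=1$, we deduce from~\eqref{Interp3} that
\[
\si[u]-(\ls+t)\,\se[u]\ge\si[u_t]-(\ls+t)\,\se[u_t]\ge-\,t\,\se[u_t]\ge-\,C\,t^2\,.
\]
The choice $t=\se[u]/(2C)$ gives the result with $c=1/(4C)$.
\end{proof}

\subsection{An exponential inequality}

\begin{corollary}
Let $p>1$. If $w\in\W$ and $\iS w=0$, then
\[
\log\iS{e^w}\le\frac{\|w'\|_p^2}{2\,\ls}\,,
\]
and the constant is sharp.
\end{corollary}

\begin{proof}
Apply~\eqref{Interp3} with $r=1$ to $u=e^{w/q}$, multiply by $q^2$ and let $q\to\infty$. For the sharpness, take $w=\varepsilon\,v$ with $v$ optimal for $\ls$ and let $\varepsilon\to0$.
\end{proof}

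\subsection{A Keller--Lieb--Thirring estimate}

The duality argument of~\cite[Section~3.3]{DGM20} now applies up to the optimal threshold.

\begin{corollary}
Assume that $q>p>1$, $\sD(p,q,p)\ge0$ and $m>0$. The estimate
\[
\|u'\|_p^2-\Big(\iS{V\,|u|^p}\Big)^{2/p}\ge-\,m\,\|u\|_p^2
\]
holds for all $u\in\W$ and all $V\ge0$ with $\|V\|_{q/(q-p)}^{2/p}=m$ if and only if $m\le\ls/(q-p)$.
\end{corollary}

\begin{proof}
By H\"older's inequality, the supremum over $V$ of $(\iS{V|u|^p})^{2/p}$ is $m\,\|u\|_q^2$. So the estimate is equivalent to $m\,(q-p)\le\Lambda_{p,q}$, and $\Lambda_{p,q}=\ls$.
\end{proof}

\section{Concluding remarks and open questions}\label{Sec:Open}

Theorem~\ref{Thm:Main1} gives the value of $\Lambda_{p,q}$ for all $p>1$ and $q\ge1$, except in the region $1<p<2$, $1\le q<q_\star(p)$. There we only have two-sided bounds, and we do not know whether a closed formula exists.

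The assumption $q\ge1$ cannot be dropped from Theorem~\ref{Thm:Main2}. Take $p=r=3$, so that $\sD=7\,q^2+12\,q+18>0$ for all $q>0$. Let $v$ be optimal for $\ls$, with $v>0$ on $(0,\pi)$ and $v(\cdot+\pi)=-v$, and let $u(x)=v(x/2)$ on $[0,2\pi]$. Then $\|u'\|_3^2\le\frac14\,\ls\,\|u\|_3^2$. For $\varepsilon>0$, we have $\|(u-\varepsilon)_+\|_q\to0$ as $q\to0_+$. Hence $\limsup_{q\to0_+}\Lambda_{3,q}\le\frac34\,\ls$. For $q<1$, where $\|\cdot\|_q$ is no longer a norm, obstructions that are not local do appear, and the exact range of validity of~\eqref{Interp3} is open.

It would also be interesting to have an explicit constant in Theorem~\ref{Thm:Improved}, and to find a flow that proves~\eqref{Interp3}.

\appendix
\section{The Taylor coefficients of the width}\label{Sec:App}

We prove Lemma~\ref{Lem:Series}. The contour argument is of the kind used for Stieltjes representations of the Lambert function in~\cite{KJC}. Let $\sum_mc_m\,z^m$ be the Taylor series of $U$ at $0$. The series of $s$ is its odd part, and $a=3\,c_3$.

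It is enough to prove that $c_m\ge0$ for all odd $m\ge3$. Indeed, $s$ is real analytic on $(-z_0,z_0)$, so Pringsheim's theorem then shows that its series converges to $s$ on this interval. The coefficients depend continuously on $(q,r)$, and $a>0$ is an open condition. We can therefore assume that $1\le r<q<2$, and in particular $q<2\,r$. Consider the entire function
\[
F(w):=z_0^2+\frac2{q-r}\left(\frac{e^{qw}}q-\frac{e^{rw}}r\right),
\]
which is equal to $2\,G(e^w)$ for real $w$.

\smallskip\noindent\emph{Step 1: a curve on which $F$ is real.} If $\pi/r<\eta<2\pi/q$, then both $r\,\eta$ and $q\,\eta$ lie in $(\pi,2\pi)$. For such $\eta$, the number $F(\xi+i\,\eta)$ is real if and only if
\[
e^{(q-r)\,\xi}=\frac{q\,\sin(r\,\eta)}{r\,\sin(q\,\eta)}\,.
\]
This defines $\xi$ as a smooth function of $\eta$, which runs from $-\infty$ to $+\infty$. Since $t\mapsto t\cot t$ is decreasing on $(\pi,2\pi)$, we have
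\[
(q-r)\,\frac{d\xi}{d\eta}=r\cot(r\,\eta)-q\cot(q\,\eta)>0\,.
\]
Let $\xi\mapsto\eta(\xi)$ be the inverse function and $\Gamma:=\{\xi+i\,\eta(\xi):\xi\in\R\}$. The zeros of $F'$ are the multiples of $2\pi i/(q-r)$, and none of them lies on $\Gamma$. So $F$ is strictly monotone along $\Gamma$. It increases from $z_0^2$ to $+\infty$.

\smallskip\noindent\emph{Step 2: a square root of $F$.} Let $\Omega:=\{\xi+i\,\eta:|\eta|<\eta(\xi)\}$ and $\Omega_R:=\Omega\cap\{|\xi|<R\}$, with $R$ large. The function $F$ is positive on the upper and lower sides of $\Omega_R$, and it is uniformly close to $z_0^2$ on the left side. On the right side,
\[
F(w)=\frac{2\,e^{qw}}{q\,(q-r)}\,\big(1+o(1)\big)\,,
\]
so that its argument increases by $2\,q\,\eta(R)+o(1)=4\pi+o(1)$. By the argument principle, $F$ has exactly two zeros in $\Omega$, namely the double zero at $w=0$.

Since $\Omega$ is simply connected, $F=\zeta^2$ for a function $\zeta$ which is holomorphic near $\overline\Omega$, vanishes only at $0$, and has $\zeta'(0)=1$. For real $w$, we have $U(\zeta(w))=e^w$. As $\zeta\to-z_0$ uniformly on the left side when $R\to\infty$, we get $\zeta=-\sqrt F$ on $\Gamma$ and on its complex conjugate.

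\smallskip\noindent\emph{Step 3: an integral formula.} By the residue theorem,
\[
c_m=\frac1{2\pi i}\oint_{\partial\Omega_R}\frac{e^w\,\zeta'(w)}{\zeta(w)^{m+1}}\,dw\,.
\]
The left side of $\partial\Omega_R$ contributes $O(e^{-R})$ and the right side contributes $O(e^{R\,(1-mq/2)})$. Both terms tend to $0$ as $R\to\infty$ if $m\ge3$. Let us parametrize $\Gamma$ as $w(t)$, with $t=\sqrt F\in(z_0,\infty)$. Adding the contributions of the upper and lower sides, we obtain
\[
c_m=\frac{(-1)^{m+1}}\pi\int_{z_0}^\infty\frac{\rho(t)}{t^{m+1}}\,dt\,,\qquad\rho(t):=\operatorname{Im}e^{w(t)}=e^\xi\sin\eta(\xi)\,,
\]
where $\xi=\operatorname{Re}w(t)$.

\smallskip\noindent\emph{Step 4: signs.} Along $\Gamma$, the imaginary part $\eta$ increases from $\pi/r\le\pi$ to $2\pi/q\in(\pi,2\pi)$. Hence there is some $t_*\ge z_0$ such that $\rho>0$ on $(z_0,t_*)$ and $\rho<0$ on $(t_*,\infty)$. For odd $m\ge3$, this gives
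\[
c_m-t_*^{3-m}\,c_3=\frac1\pi\int_{z_0}^\infty\frac{\rho(t)}{t^4}\,\big(t^{3-m}-t_*^{3-m}\big)\,dt\ge0\,.
\]
Since $c_3=a/3>0$, the proof of Lemma~\ref{Lem:Series} is complete.\qed

\end{document}
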